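\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{An Elementary Proof of Entropy Expansion for\\
Polynomial Images of Frostman Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a real bivariate polynomial that is not a function of one
affine form, and let $(X,Y)$ be a possibly dependent pair that is
conditionally Frostman with exponent $0<s<1$. Iosevich, Pham, Quan,
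Senger, and Xue proved that, at scale $2^{-n}$, one of $X+Y$ and
$f(X,Y)$ has entropy at least $(s+\varepsilon)n$. They proved the same
for jointly Frostman pairs, with the average entropy of $X$ and $Y$ as
a third alternative. We give a short elementary proof of both
statements. The only results quoted are the Balog--Szemer\'edi--Gowers
theorem and the Pl\"unnecke--Ruzsa inequality. A failure of expansion
is transferred to a single level curve of $f$, whose slopes are then
ruled out by a ratio-set argument of Guth, Katz, and Zahl. All
polynomials are treated at once. The gain depends only on $s$ in the
first statement, and only on $s$ and $\deg f$ in the second.
\end{abstract}

\tableofcontents

\section{Introduction, definitions, and main result}

\subsection{Background and motivation}

If a polynomial $f(x,y)$ is not a function of one linear form, then
$A+A$ and $f(A,A)$ cannot both be small for a large finite set
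$A\subset\R$. This is a theorem of Shen \cite{Shen}, following work of
Vu \cite{Vu} in finite fields. The corresponding statement for the
sumsets of $A$ and of a convex image of $A$ is due to Elekes,
Nathanson, and Ruzsa \cite{ENR}. Such questions become harder when
cardinality is replaced by covering number at a small scale. In that
setting the case $f=xy$ is Bourgain's discretized sum--product theorem
\cite{Bourgain03}, for which Guth, Katz, and Zahl \cite{GKZ} later
found a short proof.

Iosevich, Pham, Quan, Senger, and Xue \cite[Theorem~1.2]{IPQSX} proved
an entropy version for every such $f$, every Frostman exponent
$0<s<1$, and dependent inputs. Their proof separates the
Elekes--R\'onyai special forms from the other polynomials and applies a
theorem of Raz and Zahl \cite{RZ} in each case. Those theorems rest on
Shmerkin's nonlinear projection theorem \cite{Shmerkin}, and through it
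on Bourgain's projection theorem \cite{Bourgain10} (see \cite{OSW} for
a recent simplification of the latter). In the sequel \cite{IPQSX2},
the same five authors obtain explicit gains for all $s$, sharp for
large $s$. Their inputs there are an incidence theorem of O'Regan, Wu,
and Yi for families of curves, and Fourier estimates for Radon-type
operators.

We prove \cite[Theorem~1.2]{IPQSX} without quoting any projection,
incidence, or sum--product theorem. Two textbook facts about sumsets
are assumed, and everything else is proved below.

\subsection{Definitions and main result}

Logarithms and Shannon entropy $H$ are taken in base two. For a bounded
real random variable $U$, put $D_nU=2^{-n}\lfloor2^nU\rfloor$ and
$H_n(U)=H(D_nU)$. We keep the terminology of \cite{IPQSX}.

\begin{definition}[Frostman pairs]
Let $0<s<1$ and $C>0$, and let $I,J$ range over intervals of length at
most one. We call $(X,Y)$ \emph{jointly $(s,s,C)$-Frostman} when
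\[
 \Prob(X\in I,Y\in J)\le C|I|^s|J|^s,
\]
and \emph{conditionally $(s,C;s,C)$-Frostman} when, for every Borel set
$G$,
\[
 \Prob(X\in I,Y\in G)\le C|I|^s\,\Prob(Y\in G),\qquad
 \Prob(X\in G,Y\in J)\le C|J|^s\,\Prob(X\in G).
\]
\end{definition}

The second condition implies the first with constant $C^2$. The
excluded polynomials form the family
\[
 \mathfrak E_3=\{\Phi(ax+by+c_0):\Phi\in\R[t],\ a,b,c_0\in\R\}.
\]

\begin{theorem}[Entropy expansion]\label{thm:main}
For each $0<s<1$ there is $\varepsilon_0=\varepsilon_0(s)>0$ with the
following property. Let $f\in\R[x,y]\setminus\mathfrak E_3$ have degree
$d$, and let $C,c>0$. There is $N=N(f,s,C,c)$ such that the following
hold for all $n>N$ and all pairs $(X,Y)$ supported in $[-c,c]^2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(X,Y)$ is conditionally $(s,C;s,C)$-Frostman, then
\[
 \max\{H_n(X+Y),H_n(f(X,Y))\}\ge(s+\varepsilon_0)n.
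\]
\item If $(X,Y)$ is jointly $(s,s,C)$-Frostman, then
\[
 \max\left\{\frac{H_n(X)+H_n(Y)}2,H_n(X+Y),H_n(f(X,Y))\right\}
 \ge\left(s+\frac{\varepsilon_0}{d}\right)n.
\]
\end{enumerate}
\end{theorem}

This contains both parts of \cite[Theorem~1.2]{IPQSX}, where the gain
is allowed to depend on $f$ and $c$. Gains of the form stated here,
with far better constants, were obtained in \cite{IPQSX2}, so our
contribution is the proof. We do not reprove the numerical bounds of
\cite{IPQSX2}, or those of \cite[Theorem~1.3]{IPQSX}, which come from a
separate Fourier argument for large exponents.
Section~\ref{sec:example} shows that the factor $1/d$ in (ii) has the
right order when $s\le1/2$.

\subsection{Overview of the proof}

Put $\delta=2^{-n}$ and suppose that expansion fails. Markov's
inequality gives about $\delta^{-2s}$ grid points on which each of
$x$, $y$, $x+y$, and $f$ takes about $\delta^{-s}$ values at scale
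$\delta$. The Balog--Szemer\'edi--Gowers theorem places many of these
points in $Z\times Z$, where $Z$ and its iterated sumsets have about
$\delta^{-s}$ elements. We then discard all but one level curve of $f$.
This curve passes near about $\delta^{-s}$ points of $Z\times Z$, and
it is curved because $f\notin\mathfrak E_3$. Nothing more about $f$ is
needed, so special forms and web curvature never enter.

Write the curve as $y=g(x)$, and let $A$ be the set of abscissas of
these points. The differences $g(x+h)-g(x)$ with $x,x+h\in A$ lie near
$Z-Z$, and we use this twice. For large $h$, it shows that $A$ occupies
only about $r^{-s}$ intervals of length $r=\delta^{1/2}$. For
$|h|\le r$, the difference is $g'(x)h$ up to an error of about
$\delta$. It follows that many slopes $g'(x)$ nearly preserve
$(Z-Z)\cap[-r,r]$ under multiplication, while a dilate of the set of
these slopes lies near that same set. The slopes therefore behave like
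a ring of dimension $s$, and a ratio-set argument shows that this is
impossible.

Several ideas are borrowed. Lemma~\ref{lem:ratio} is the dense-or-gap
argument of Guth, Katz, and Zahl \cite{GKZ}, which goes back to Garaev
\cite{Garaev}. We prove it in the form needed here, using Kaufman's
averaging \cite{Kaufman} in the dense case. The pigeonholing and
covering that lead to it follow the pattern of finite-field
sum--product proofs. The use of $g(x+h)-g(x)$ for popular $h$ is
modelled on the squeezing method of \cite{RSSS,HRR}. The statement of
Proposition~\ref{prop:arc} is a close relative of
\cite[Theorem~1.12]{RZ}, which is derived there from \cite{Shmerkin}.
Finally, we take from \cite{IPQSX} the use of Markov's inequality on
information functions, and the observation that mass near a degenerate
curve must be paid for in marginal entropy.

\section{Additive inputs and algebraic preliminaries}

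\subsection{Conventions}

Fix $f,s,C,c$ as in Theorem~\ref{thm:main}, and let $0<\eta<1$ be a
parameter that will be chosen in terms of $s$ alone. Put
\[
 \delta=2^{-n},\qquad r=\delta^{1/2},\qquad K=\delta^{-\eta}.
\]
Constants in $O(\cdot)$ and $\lesssim$ may depend on $f,s,C,c,\eta$,
and $n$ is always large in terms of these data. We write
$u\lessapprox v$ if $u\le K^Mv$ for an exponent $M$ depending only on
$s$, and $u\approx v$ if $u\lessapprox v\lessapprox u$. Thus $n$ and
every $O(1)$ quantity are $\lessapprox1$. When the hypotheses of a
statement involve $\lessapprox$, their exponents may affect the
exponents in the conclusion and the required smallness of $\eta$. No
exponent depends on $\eta$. Hence a quantity that is $\lessapprox1$ is
below any prescribed negative power of $\delta$ once $\eta$ is small.

For $T\subset\R$, we write $\#T$ for its cardinality, $kT$ for its
$k$-fold sumset, and $\lambda\cdot T$ for its dilate. Let $\cN_t(T)$ be
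the least number of closed intervals of length $t$ that cover $T$. A
set is $t$-separated if its points are more than $t$ apart. A largest
$t$-separated subset of $T$ has between $\cN_t(T)/2$ and $\cN_t(T)$
points. A nonempty finite set $T$ is an \emph{$s$-set} if
\[
 \#(T\cap I)\lessapprox|I|^s\,\#T
 \qquad\text{for all intervals with }|I|\ge\delta.
\]
An $s$-set satisfies $\cN_t(T)\gtrapprox t^{-s}$ for all $t\ge\delta$.
Any subset with $\gtrapprox\#T$ points is again an $s$-set.

\subsection{Sumset inputs}

In this subsection all sets are nonempty finite subsets of $\R$.

\begin{proposition}[Balog--Szemer\'edi--Gowers;
{\cite[Theorem~2.29]{TaoVu}}]\label{prop:BSG}
There is an absolute constant $C_0$ with the following property. Let
$L\ge2$ and $E\subset A\times B$ satisfy
\[
 \#E\ge L^{-1}\#A\,\#B,\qquad
 \#\{x+y:(x,y)\in E\}\le L(\#A\,\#B)^{1/2}.
\]
Then there are $A'\subset A$ and $B'\subset B$ with
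$\#A'\ge L^{-C_0}\#A$, $\#B'\ge L^{-C_0}\#B$, and
$\#(A'+B')\le L^{C_0}(\#A\,\#B)^{1/2}$.
\end{proposition}

\begin{proposition}[Pl\"unnecke--Ruzsa;
{\cite[Chapter~6]{TaoVu}}, \cite{Petridis}]\label{prop:PR}
If $\#(A+Z)\le L\,\#A$, then $\#(kZ-lZ)\le L^{k+l}\#A$ for all integers
$k,l\ge1$.
\end{proposition}

We also use Ruzsa's covering lemma: \emph{$W$ is covered by at most
$\#(W+U)/\#U$ translates of $U-U$.} To see this, take a maximal set of
points $w\in W$ for which the translates $w+U$ are disjoint.

\subsection{Two facts about polynomials}

If a level curve of $f$ is written as $y=g(x)$ where $f_y\ne0$, then
implicit differentiation gives
\begin{equation}\label{eq:implicit}
 g'=-\frac{f_x}{f_y},\qquad g''=-\frac{\kappa_f}{f_y^3},\qquad
 \kappa_f:=f_{xx}f_y^2-2f_{xy}f_xf_y+f_{yy}f_x^2.
\end{equation}

\begin{lemma}[Level curves bend]\label{lem:bend}
The polynomial $R_f=f_y(f_x-f_y)\kappa_f$ is nonzero and has degree at
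most $5d$.
\end{lemma}

\begin{proof}
The degree bound is clear. No directional derivative of $f$ vanishes
identically, since $f\notin\mathfrak E_3$. This handles the first two
factors. Suppose that $\kappa_f\equiv0$, and take a disc on which
$f_y\ne0$. By \eqref{eq:implicit}, each point of the disc lies on a
segment, and hence on a whole line, along which $f$ is constant. Lines
carrying different values of $f$ are disjoint, and therefore parallel.
Since $f$ is not constant on the disc, all these lines have one
direction. The derivative of $f$ in that direction vanishes on the
disc, and hence everywhere, a contradiction.
\end{proof}

\begin{lemma}[Sublevel sets]\label{lem:sublevel}
Let $R\in\R[x,y]$ be nonzero, of degree at most $m$, where $m\ge1$. For
all small $t>0$ there are sets $J$ and $J_x$ $(x\in\R)$, each a union
of at most $m$ intervals of length $O_R(t^{1/(2m)})$, such that
$|R(x,y)|\le t$ implies $x\in J$ or $y\in J_x$.
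\end{lemma}

\begin{proof}
If a univariate polynomial $P$ has degree $j\ge1$ and leading
coefficient $\alpha$, then factoring over $\mathbb C$ shows that
$\{|P|\le w\}$ lies in $j$ intervals of length $2(w/|\alpha|)^{1/j}$.
Let $\alpha(x)y^k$ be the leading term of $R$ in $y$. The set
$\{|\alpha(x)|\le t^{1/2}\}$ is covered by a suitable $J$; if $\alpha$
is constant, this set is empty for small $t$. For $x\notin J$, apply
the same remark to $R(x,\cdot)$ with $w=t$; if $k=0$, there is no $y$
to cover.
\end{proof}

\section{Ratio sets and convex arcs}

\subsection{The ratio-set lemma}

\begin{lemma}[After Guth--Katz--Zahl]\label{lem:ratio}
Let $\Lambda$ be an $s$-set whose elements have modulus $\lessapprox1$,
and put $\gamma=s(1-s)/5$. If $\eta$ is small enough, there are
$a,b\in2\Lambda-2\Lambda$ with
\[
 \cN_r(\Lambda+a\cdot\Lambda+b\cdot\Lambda)\gtrapprox r^{-s-\gamma}.
\]
\end{lemma}

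\begin{proof}
Put $\tau=r^{(1-s)/5}$ and $\sigma=r/\tau^2=r^{(3+2s)/5}$, and let
\[
 \mathcal Q=\{e/e':e,e'\in\Lambda-\Lambda,\ |e'|\ge\tau\},\qquad
 \sigma_*=\max_{0\le z\le1}\dist(z,\mathcal Q).
\]
For small $\eta$ we have $\cN_\tau(\Lambda)>1$. Thus $0\in\mathcal Q$
and $\sigma_*\le1$.

\smallskip\noindent\emph{The gap case: $\sigma_*>\sigma$.}
Let $z$ attain the maximum. Choose $j\in\{0,1\}$ with $2z-j\in[0,1]$,
and then $e/e'\in\mathcal Q$ within $\sigma_*$ of $2z-j$. Set $a=2e'$
and $b=e+je'$. Then $|b/a-z|\le\sigma_*/2$, so
\[
 \dist(b/a,\mathcal Q)>\sigma/2,\qquad |b|\le2|a|,\qquad
 2\tau\le|a|\lessapprox1.
\]
In particular $r/|a|\ge\delta$ for small $\eta$. Choose an
$(r/|a|)$-separated set $\Lambda_1\subset\Lambda$ with
$\gtrapprox(|a|/r)^s$ points, and a $\tau$-separated set
$\Lambda_2\subset\Lambda$ with $\gtrapprox\tau^{-s}$ points. Distinct
pairs $(\lambda_1,\lambda_2)$ and $(\lambda_1',\lambda_2')$ in
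$\Lambda_1\times\Lambda_2$ give values of $a\lambda_1+b\lambda_2$ that
are more than $r$ apart. This is immediate if $\lambda_2=\lambda_2'$.
Otherwise the distance is
\[
 |a|\,|\lambda_2-\lambda_2'|
 \left|\frac ba-\frac{\lambda_1'-\lambda_1}{\lambda_2-\lambda_2'}\right|
 >2\tau\cdot\tau\cdot\frac\sigma2=r.
\]
The set $T=a\cdot\Lambda_1+b\cdot\Lambda_2$ satisfies
$\diam T+r\lessapprox|a|$. So there is a $(\diam T+r)$-separated set
$\Lambda_0\subset\Lambda$ with $\gtrapprox|a|^{-s}$ points. Then
$\Lambda_0+T$ is $r$-separated, and its cardinality is
\[
 \#\Lambda_0\,\#\Lambda_1\,\#\Lambda_2
 \gtrapprox|a|^{-s}(|a|/r)^s\tau^{-s}=r^{-s-\gamma}.
\]

\smallskip\noindent\emph{The dense case: $\sigma_*\le\sigma$.}
Put $u=\min\{2s,1\}$. Let $\lambda_1,\dots,\lambda_4$ be independent
and uniform on $\Lambda$, and set
$\ell=\max\{|\lambda_1-\lambda_2|,|\lambda_3-\lambda_4|,\sigma\}$. For
$t\ge\sigma$ we have
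$\Prob(\ell\le t)\lessapprox\min\{t^{2s},1\}\le t^u$. Summing over the
$O(n)$ dyadic ranges of $\ell$ gives
$\mathbb E(\sigma/\ell)\lessapprox\sigma^u$.

For fixed $\lambda_i$, the set of $z\in[0,1]$ with
\begin{equation}\label{eq:collision}
 |(\lambda_1-\lambda_2)+z(\lambda_3-\lambda_4)|\le\sigma
\end{equation}
has measure at most $4\sigma/\ell$. Indeed, if $\ell>4\sigma$, then
either $|\lambda_3-\lambda_4|\ge\ell/2$ or the set is empty. By
Fubini's theorem, there is $z\in[0,1]$ for which \eqref{eq:collision}
has probability $\lessapprox\sigma^u$. By Cauchy--Schwarz,
$\cN_\sigma(\Lambda+z\cdot\Lambda)\gtrapprox\sigma^{-u}$.

Choose $b/a\in\mathcal Q$ within $\sigma$ of $z$, with
$a,b\in\Lambda-\Lambda\subset2\Lambda-2\Lambda$ and $|a|\ge\tau$.
Replacing $z$ by $b/a$ moves each point of $\Lambda+z\cdot\Lambda$ by
$\lessapprox\sigma$. Since $r/|a|\le\sigma$,
\[
 \cN_r(a\cdot\Lambda+b\cdot\Lambda)
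 \ge\cN_\sigma\bigl(\Lambda+(b/a)\cdot\Lambda\bigr)
 \gtrapprox\sigma^{-u}=r^{-u(3+2s)/5}.
\]
Finally, $u(3+2s)/5-s$ equals $s(1+4s)/5$ for $s\le1/2$ and
$3(1-s)/5$ for $s\ge1/2$. Both values are at least $\gamma$.
\end{proof}

\subsection{Convex arcs}

\begin{proposition}[No rich convex arc]\label{prop:arc}
If $\eta$ is small enough, there do not exist a finite set
$Z\subset\delta\mathbb Z$, a closed interval $I_0$ of length at most
one, an $s$-set $A\subset Z\cap I_0$, and a function $g\in C^2(I_0)$
such that
\begin{gather*}
 \#(18Z-18Z)\lessapprox\delta^{-s},\qquad \#A\gtrapprox\delta^{-s},\\
 |g'|\lessapprox1\ \text{and}\ |g''|\approx1\ \text{on }I_0,\qquad
 \dist(g(x),Z)\lessapprox\delta\ \text{ for all }x\in A.
\end{gather*}
\end{proposition}

\begin{proof}
Suppose that they exist. Then $\#A\approx\delta^{-s}$. For
$t\ge\delta$, put $W_t=(Z-Z)\cap[-Lt,Lt]$, where $L\lessapprox1$ is
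large enough that
\begin{equation}\label{eq:differences}
 h\in W_t\quad\text{and}\quad
 \dist\bigl(g(x+h)-g(x),W_t\bigr)\lessapprox\delta
 \qquad\text{whenever }x,x+h\in A,\ |h|\le t.
\end{equation}
There is a $34Lt$-separated subset of $A$ with $\gtrapprox\cN_t(A)$
points. The translates of $17W_t$ by these points are disjoint subsets
of $18Z-17Z$. Hence, for some $L_1\lessapprox1$ independent of $t$,
\begin{equation}\label{eq:window}
 \#W_t\le\#(17W_t)\le L_1\frac{\#A}{\cN_t(A)}\qquad(t\ge\delta).
\end{equation}

\smallskip\noindent\emph{Step 1: $\cN_r(A)\lessapprox r^{-s}$.}
Let $A_h=A\cap(A-h)$, and call $h$ \emph{popular} if
$\#A_h\ge\#A/(2L_1)$. The popular numbers form a finite symmetric
subset of $[-1,1]\cap\delta\mathbb Z$. By Cauchy--Schwarz,
$\sum_{|h|\le t}\#A_h\ge(\#A)^2/\cN_t(A)$. By \eqref{eq:window}, the
unpopular $h$ contribute at most half of this lower bound. Therefore
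\begin{equation}\label{eq:popular}
 \#\{h\text{ popular}:|h|\le t\}\ge\frac{\#A}{2\cN_t(A)}
 \qquad(t\ge\delta).
\end{equation}

Let $h>0$ be popular, so that $A_h$ is an $s$-set. The function
$\psi(x)=g(x+h)-g(x)$ has $|\psi'|\approx h$ on $I_0\cap(I_0-h)$. So
the preimage under $\psi$ of an interval of length $\delta$ is an
interval of length $\lessapprox\delta/h$. Together with
\eqref{eq:differences} and \eqref{eq:window}, this gives
\[
 (h/\delta)^s\lessapprox\cN_\delta(\psi(A_h))
 \lessapprox\#W_h\lessapprox\delta^{-s}/\cN_h(A).
\]
Thus $\cN_h(A)\lessapprox h^{-s}$ for every popular $h>0$.

Let $t$ be the least popular number exceeding $r$, or $t=2$ if there is
none. In either case $\cN_t(A)\lessapprox r^{-s}$, and every popular
$h$ with $|h|\le t/2$ lies in $W_r$. By \eqref{eq:popular} and
\eqref{eq:window},
\[
 \frac{\#A}{2\cN_{t/2}(A)}\le\#W_r\le L_1\frac{\#A}{\cN_r(A)}.
\]
Hence $\cN_r(A)\le4L_1\cN_t(A)\lessapprox r^{-s}$.

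\smallskip\noindent\emph{Step 2: a set of slopes.}
Write $W=W_r$. Since $A$ is an $s$-set, \eqref{eq:window} gives
\begin{equation}\label{eq:W}
 \#(17W)\lessapprox\delta^{-s}r^s=r^{-s}.
\end{equation}
Partition $A$ into $\cN_r(A)$ pieces of diameter at most $r$. Call
$x\in A$ \emph{rich} if its piece has at least $\#A/(2\cN_r(A))$
points. At least half of the points of $A$ are rich. By Step 1, for
rich $x$ the set
\[
 U_x=(A-x)\cap[-r,r]\subset W
\]
has $\gtrapprox r^{-s}$ elements. Since $A$ is an $s$-set, only
$\lessapprox K^{-Ms}r^{-s}$ of them have modulus below $K^{-M}r$,
provided that $K^{-M}r\ge\delta$. Taking $M=M(s)$ large and then $\eta$
small, we see that half of them have modulus $\approx r$.

There are thus $\gtrapprox\delta^{-s}r^{-s}$ pairs $(x,h)$ with $x$
rich, $h\in U_x$, and $|h|\approx r$. By \eqref{eq:W}, one value $h_0$
occurs for a set $A_0$ of $\gtrapprox\delta^{-s}$ rich points $x$. Put
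$\Lambda=g'(A_0)$. Because $|g''|\approx1$, this is an $s$-set, and its
elements have modulus $\lessapprox1$.

\smallskip\noindent\emph{Step 3: the slopes do not expand.}
Write $T\prec T'$ if $T$ is covered by $\lessapprox1$ translates of
$T'+[-\delta,\delta]$. This relation is transitive. It is preserved by
sums and by dilations of modulus $\lessapprox1$, and it implies
$\cN_\delta(T)\lessapprox\#T'$.

For $x\in A$ and $h\in U_x$, Taylor's theorem gives
$|g(x+h)-g(x)-g'(x)h|\lessapprox r^2=\delta$. By
\eqref{eq:differences}, $g'(x)h$ is therefore at distance
$\lessapprox\delta$ from $W$. Fixing first $x$ and then $h=h_0$, we
obtain
\[
 g'(x)\cdot U_x\prec W\quad(x\in A_0),\qquad h_0\cdot\Lambda\prec W.
\]
For $x\in A_0$ we also have
$\#(W+U_x)\lessapprox r^{-s}\lessapprox\#U_x$, so Ruzsa's covering
lemma gives $W\prec U_x-U_x$. Since $W=-W$, every
$\lambda=g'(x)\in\Lambda$ satisfies
\[
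 (\pm\lambda h_0)\cdot\Lambda\prec\lambda\cdot W
 \prec\lambda\cdot U_x-\lambda\cdot U_x\prec2W.
\]

Now let $a,b\in2\Lambda-2\Lambda$, and put
$\Sigma=\Lambda+a\cdot\Lambda+b\cdot\Lambda$. Then $h_0\cdot\Sigma$ is
contained in the sum of $h_0\cdot\Lambda$ and eight sets of the form
$(\pm\lambda h_0)\cdot\Lambda$. Hence $h_0\cdot\Sigma\prec17W$. As
$\delta/|h_0|\approx r$, it follows from \eqref{eq:W} that
\[
 \cN_r(\Sigma)\lessapprox\cN_\delta(h_0\cdot\Sigma)\lessapprox r^{-s}.
\]
Comparison with Lemma~\ref{lem:ratio} gives $r^{-\gamma}\lessapprox1$,
which is false for small $\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Set
\[
 \varepsilon_0=\frac{s\eta^2}{480},\qquad \beta=\frac{s\eta}{20d}.
\]
Let $\varepsilon=\varepsilon_0$ in case (i), and
$\varepsilon=\varepsilon_0/d=\beta\eta/24$ in case (ii). In both cases
$\varepsilon\le\eta/10$. Suppose that the relevant conclusion fails at
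a large level $n$. We construct a configuration forbidden by
Proposition~\ref{prop:arc}.

\subsection{From entropy to a set of grid points}

Replace $(X,Y)$ by $(D_nX,D_nY)$, and regard $\Prob$ as its law on
$(\delta\mathbb Z)^2$, with marginal mass functions $p$ and $q$. Put
$S(x,y)=x+y$ and $F(x,y)=D_nf(x,y)$. Rounding moves each output by
$O(\delta)$, and so changes its dyadic entropy by $O(1)$. Thus
\begin{equation}\label{eq:outputs}
 H(S)+H(F)\le2(s+\varepsilon)n+O(1)\le(2s+\eta/4)n.
\end{equation}
The Frostman bounds persist, with constants $O(1)$, for all intervals
of length at least $\delta$. In particular, $\Prob(X\in I)$ and
$\Prob(Y\in I)$ are $\lesssim|I|^s$ for such intervals, and every point
has mass $\lesssim\delta^{2s}$.

We first merge the two cases. In case (i), let $\Omega$ be the whole
grid. In case (ii), let
$\Omega=\{(x,y):p(x),q(y)\ge\delta^{s+\beta}\}$. In both cases,
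\begin{equation}\label{eq:conditional}
 \Prob\bigl(\Omega\cap(\{x\}\times J)\bigr)
 \lesssim\delta^{-\beta}|J|^sp(x)\qquad(|J|\ge\delta),
\end{equation}
and the same holds with the coordinates exchanged. Moreover,
$\Prob(\Omega)\ge1-\eta/8$. To check this in case (ii), choose
$1\le C'\lesssim1$ with $p,q\le C'\delta^s$, and consider
\[
 \log\frac{C'\delta^s}{p(X)}+\log\frac{C'\delta^s}{q(Y)}.
\]
Both terms are nonnegative. Their sum has mean at most
$2\varepsilon n+O(1)$ and is at least $\beta n$ outside $\Omega$. So
Markov's inequality gives $\Prob(\Omega^c)\le3\varepsilon/\beta=\eta/8$.

Next apply Lemma~\ref{lem:sublevel} to $R_f$, with $m=5d$ and $t=1/K$.
By \eqref{eq:conditional} and the marginal bound,
\[
 \Prob\bigl(\Omega\cap\{|R_f|\le1/K\}\bigr)
 \lesssim\delta^{-\beta}\delta^{s\eta/(10d)}=\delta^\beta.
\]
Let $\iota_S(x,y)=-\log\Prob(S=S(x,y))$, and define $\iota_F$ in the
same way. These functions are nonnegative and have means $H(S)$ and
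$H(F)$. By \eqref{eq:outputs} and Markov's inequality,
$\iota_S+\iota_F\le(2s+\eta)n$ with probability at least $\eta/4$.

Consequently, the points of $\Omega$ at which both $|R_f|>1/K$ and
$\iota_S+\iota_F\le(2s+\eta)n$ have mass at least $\eta/10$. On them,
$\lfloor\iota_S\rfloor$ takes $O(n)$ values. Pass to a subset $E_0$ of
the support, of mass $\gtrapprox1$, on which it has a single value $j$.
Then $\#S(E_0)\le2^{j+1}$ and $\#F(E_0)\le2^{(2s+\eta)n-j}$, so
\begin{equation}\label{eq:product}
 \#S(E_0)\,\#F(E_0)\lessapprox\delta^{-2s}.
\end{equation}
Since the three factors of $R_f$ are $O(1)$ on the support, we also
have
\begin{equation}\label{eq:nondegenerate}
 |f_y|,\ |f_x-f_y|,\ |\kappa_f|\ge K^{-2}\qquad\text{on }E_0.
\end{equation}

This has the following consequence.
\begin{equation}\label{eq:fibres}
 \text{On a line $x=\mathrm{const}$ or $x+y=\mathrm{const}$, $F$ takes
 each value at $\lessapprox1$ points of $E_0$.}
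\end{equation}
Indeed, the restriction $P$ of $f$ to the line is a polynomial of
degree at most $d$, with derivative $f_y$ or $f_x-f_y$. The set
$\{|P'|\ge K^{-2}\}$ is a union of $O(1)$ intervals. In each of them,
the preimage of an interval of length $\delta$ has length at most
$K^2\delta$.

By \eqref{eq:product} and \eqref{eq:fibres},
$\#E_0\lessapprox\delta^{-2s}$. By \eqref{eq:conditional}, each
$(x,y)\in E_0$ has mass $\lessapprox\delta^s\min\{p(x),q(y)\}$. Hence
the points of $E_0$ with $\min\{p(x),q(y)\}<K^{-M}\delta^s$ have total
mass $\lessapprox K^{-M}$. For large $M=M(s)$, this is less than half
the mass of $E_0$. Delete these points, call the remainder $E$, and let
$A$ and $B$ be its coordinate projections. The joint and marginal
Frostman bounds give
\begin{equation}\label{eq:sets}
 \#E\gtrapprox\delta^{-2s},\qquad
 \#(A\cap I),\ \#(B\cap I)\lessapprox(|I|/\delta)^s\quad(|I|\ge\delta).
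\end{equation}
In particular, $\#A\approx\#B\approx\delta^{-s}$. Some vertical line
contains $\gtrapprox\delta^{-s}$ points of $E$. On that line, both $S$
and $F$ take $\gtrapprox\delta^{-s}$ values, by \eqref{eq:fibres}. Now
\eqref{eq:product} yields
\begin{equation}\label{eq:images}
 \#S(E),\ \#F(E)\lessapprox\delta^{-s}.
\end{equation}

\subsection{A set with small sumsets}

Remove from $A$, and from $E$, the columns that contain fewer than
$\#E/(2\#A)$ points of $E$. This keeps at least half of $E$, so the
preceding estimates remain valid. Every remaining column contains
$\gtrapprox\delta^{-s}$ points.

Proposition~\ref{prop:BSG} gives $A'\subset A$ and $B'\subset B$ with
$\#A'\approx\#B'\approx\#(A'+B')\approx\delta^{-s}$. By
Proposition~\ref{prop:PR}, $\#(A'\pm A')\lessapprox\delta^{-s}$. The
set $E'=E\cap(A'\times B)$ has $\gtrapprox\delta^{-2s}$ points. Let
$B''$ be the set of rows containing at least $\#E'/(2\#B)$ of them.
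Then $E''=E'\cap(A'\times B'')$ contains at least half of $E'$.

For $x\in A'$ and $y\in B''$, there are $\gtrapprox\delta^{-s}$
representations
\[
 x+y=(x-x')+(x'+y),\qquad(x',y)\in E',
\]
as the sum of an element of $A'-A'$ and an element of $S(E)$. By
\eqref{eq:images}, $\#(A'+B'')\lessapprox\delta^{-s}$. So
$Z=A'\cup B''$ satisfies $\#(A'+Z)\lessapprox\#A'$, and
Proposition~\ref{prop:PR} gives
\begin{equation}\label{eq:Z}
 \#(18Z-18Z)\lessapprox\delta^{-s}.
\end{equation}
Note that $E''\subset Z\times Z$ and $\#E''\gtrapprox\delta^{-2s}$.

\subsection{One level curve}

By \eqref{eq:images} and the pigeonhole principle, there is a set
$\Gamma\subset E''$ of $\gtrapprox\delta^{-s}$ points that lies in a
square of side $K^{-8}$ and on which $F$ is constant. Fix
$(x_0,y_0)\in\Gamma$, and put
\[
 I_0=[x_0-K^{-8},x_0+K^{-8}],\qquad J_0=[y_0-K^{-4},y_0+K^{-4}].
\]
By \eqref{eq:nondegenerate}, both $|f_y|$ and $|\kappa_f|$ are at least
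$K^{-2}/2$ on $I_0\times J_0$.

Let $x\in I_0$. Then $|f(x,y_0)-f(x_0,y_0)|\lesssim K^{-8}$. Moving $y$
from $y_0$ to the two ends of $J_0$ changes $f(x,y)$ by at least
$K^{-6}/2$, in opposite directions. So there is a unique $g(x)\in J_0$
with $f(x,g(x))=f(x_0,y_0)$. The function $g$ is smooth, and
\eqref{eq:implicit} gives $|g'|\lessapprox1$ and $|g''|\approx1$. For
$(x,y)\in\Gamma$ we have $|f(x,y)-f(x_0,y_0)|<\delta$, and hence
\[
 \dist(g(x),Z)\le|g(x)-y|\le2K^2\delta.
\]

Let $A_*\subset Z\cap I_0$ be the projection of $\Gamma$ to the
$x$-axis. By \eqref{eq:fibres}, $\#A_*\gtrapprox\delta^{-s}$, and so
$A_*$ is an $s$-set by \eqref{eq:sets}. In view of \eqref{eq:Z}, the
objects $Z,I_0,A_*,g$ satisfy all the conditions in
Proposition~\ref{prop:arc}, with exponents depending only on $s$. For a
small enough $\eta=\eta(s)$, this is a contradiction. Every lower bound
imposed on $n$ depended only on $f,s,C,c$, so the theorem follows. \qed

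\section{An obstruction to a degree-free gain}\label{sec:example}

\begin{proposition}[Dependence on the degree]
Let $0<s\le1/2$ and $d\ge2$, and let $f(x,y)=x(x+y)^{d-1}$. Then
$f\notin\mathfrak E_3$. For an absolute constant $C$ and every $n$,
there is a jointly $(s,s,C)$-Frostman pair in $[-3,3]^2$ for which the
maximum in Theorem~\ref{thm:main}\textup{(ii)} is at most
$\bigl(s+\frac1{d-1}\bigr)n+O_d(1)$.
\end{proposition}

\begin{proof}
The nonzero polynomial $f$ vanishes on two nonparallel lines, so
$f\notin\mathfrak E_3$. Put $m=\lceil2^{sn}\rceil$ and
$\rho=1/\lceil2^{n/(d-1)}\rceil$. Let $U$ and $V$ each be the sum of a
uniform point of $m^{-1}\mathbb Z\cap[0,1)$ and a uniform point of
$[0,\delta]$. Let $T$ be uniform on $\rho\mathbb Z\cap[0,1)$, with all
choices independent. Define
\[
 X=T+\rho U,\qquad Y=-T+\rho V.
\]
The probability that $U\in I$ is $\lesssim|I|+1/m$ if $|I|\ge\delta$,
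and $\lesssim|I|/(m\delta)$ otherwise. Both bounds are
$\lesssim|I|^s$ for $|I|\le1$, with absolute constants. For
$|I|\le|J|\le1$, conditioning on $T$ gives
\[
 \Prob(X\in I,Y\in J)
 \lesssim(\rho+|I|)\min\{1,|I|/\rho\}^s\min\{1,|J|/\rho\}^s
 \lesssim|I|^s|J|^s,
\]
where the last step uses $2s\le1$. The case $|J|\le|I|$ is symmetric.
Each of $X$ and $Y$ meets $O(m/\rho)$ dyadic intervals of length
$\delta$, and $X+Y=\rho(U+V)$ meets $O(m)$ of them. Finally,
$|f(X,Y)|\lesssim_d\rho^{d-1}\le\delta$. The entropy bound follows.
\end{proof}

\end{document}
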